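\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathabx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\MO}{\operatorname{MO}}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}

\title{Hankel operators on Bergman spaces induced by arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded and the compact big Hankel operators $H_f$ with general symbols on the Bergman space $A^2_\om$, for every radial weight $\om$ on the unit disc. No doubling or smoothness is assumed. The norm of $H_f$ is determined, up to an absolute constant, by its action on the normalized reproducing kernels. The operators $H_f$ and $H_{\overline f}$ are both bounded if and only if $f$ has bounded mean oscillation over certain sectors defined by the moments of $\om$. We also obtain a testing theorem for $1<p\le q<\infty$ and a class of pairs of weights that contains all pairs $(\om,\om)$ and all pairs of two-sided doubling weights.
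\end{abstract}

\maketitle

\section{Introduction and main results}

By a radial weight we mean an integrable function $\om\ge0$ on the unit disc $\D$ that depends only on $|z|$ and whose tail $\widehat\om(r)=\int_r^1\om(s)\,ds$ is positive for all $r<1$. We write $dA$ for normalized area measure, $L^p_\om=L^p(\om\,dA)$, and $A^p_\om$ for the subspace of analytic functions, in which the polynomials are dense. Set
$$
\om_t=\int_\D|z|^t\om\,dA,\qquad d\pi_t=d\pi_t^\om=\frac{|z|^t\om\,dA}{\om_t},\qquad t\ge0.
$$
The reproducing kernels of $A^2_\om$ are $K_a(z)=\sum_{j\ge0}(\overline az)^j/\om_{2j}$, and $k_a=K_a/\|K_a\|$. Let $P_\om$ be the orthogonal projection of $L^2_\om$ onto $A^2_\om$. For $f\in L^2_\om$, the big Hankel operator
$$
H_fg=(I-P_\om)(fg)
$$
is defined on bounded analytic functions $g$, and in particular on the kernels.

For the classical weights these operators are well understood. Axler \cite{Ax} treated anti-analytic symbols. Zhu \cite{Zhu} and Bekoll\'e, Berger, Coburn and Zhu \cite{BBCZ} related the pair $H_f,H_{\overline f}$ to mean oscillation in the Bergman metric, and Luecking \cite{Lue} described the single operator $H_f$. In the Hardy space, Bonsall \cite{Bon} showed that boundedness can be tested on reproducing kernels.

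Later work has gone in two directions. The first concerns doubling weights. Recall that $\om\in\widehat{\mathcal D}$ if $\widehat\om(r)\le C\widehat\om(\frac{1+r}2)$, and that $\om\in\mathcal D$ if, in addition, $\widehat\om(1-\frac{1-r}K)\le\frac12\widehat\om(r)$ for some $K>1$. Pel\'aez, Per\"al\"a and R\"atty\"a \cite{PPR} extended a theorem of Pau, Zhao and Zhu \cite{PZZ} to pairs of Hankel operators from $A^p_\om$ to $L^q_\nu$, where $\om\in\mathcal D$ and $\nu$ is a radial Bekoll\'e--Bonami weight. See \cite{HuLu} for regular weights and \cite{DGHY} for recent results in the class $\mathcal D$. The second direction concerns rapidly decreasing weights for which $\log\om$ is sufficiently regular \cite{LR,GP,HuPau}.

The methods of these papers are not available for a general radial weight. The kernels may have zeros \cite{Per} and admit no usable pointwise formula. The projection $P_\om$ is bounded on $L^q_\om$, $q\neq2$, only when $\om\in\widehat{\mathcal D}$ \cite{LW}. Moreover, one space $A^2_\om$ may resemble the Hardy space in some ranges of frequencies and the Fock space in others. Our first result shows that nevertheless no hypothesis on the weight is needed.

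\begin{theorem}\label{th:RKT}
Let $\om$ be a radial weight and $f\in L^2_\om$. Then
$$
\sup_{a\in\D}\|H_fk_a\|_{L^2_\om}\le\|H_f\|_{A^2_\om\to L^2_\om}\le C\sup_{a\in\D}\|H_fk_a\|_{L^2_\om},
$$
where $C$ is an absolute constant. Further, $H_f$ is compact if and only if $\|H_fk_a\|_{L^2_\om}\to0$ as $|a|\to1$.
\end{theorem}

To describe the symbols we need a substitute for the Bergman metric. Fix $1<p<\infty$. For each integer $n\ge0$ define
\begin{equation}\label{ell}
\ell_n=\max\left\{\ell\in[0,n]:\om_{p(n-\ell)}\,\om_{p(n+\ell)}\le16\,\om_{pn}^2\right\},\qquad N_n=1+\ell_n,
\end{equation}
and choose $\rho_n$ with $\pi_{pn}(|z|\le\rho_n)=\frac12$. For example, $N_n$ is of order $n$ if $\om\in\widehat{\mathcal D}$, and of order $n^{3/4}$ if $\om(z)=\exp(-1/(1-|z|))$. For an arc $I$ of the unit circle $\T$, let $|I|$ be its normalized length and $\Sigma(I)=\{z\in\D:z/|z|\in I\}$. Taking $p=2$ in \eqref{ell}, put
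$$
\MO_n(f)=\sup_{|I|=1/N_n}\left(\inf_{\lambda\in\mathbb C}\frac1{|I|}\int_{\Sigma(I)}|f-\lambda|^2\,d\pi_{2n}\right)^{\frac12}.
$$

\begin{theorem}\label{th:BMO}
Let $\om$ be a radial weight and $f\in L^2_\om$. Then
$$
C^{-1}\sup_n\MO_n(f)\le\|H_f\|+\|H_{\overline f}\|\le C\sup_n\MO_n(f),
$$
where $C$ is an absolute constant. Further, $H_f$ and $H_{\overline f}$ are both compact if and only if $\MO_n(f)\to0$.
\end{theorem}

For other exponents, and for a second weight $\nu$, we consider
$$
\mathbf H_f:A^p_\om\to L^q_\nu/A^q_\nu,\qquad \mathbf H_fg=fg+A^q_\nu .
$$
If $P_\nu$ is bounded on $L^q_\nu$, then $\|\mathbf H_fg\|$ is comparable to $\|(I-P_\nu)(fg)\|_{L^q_\nu}$, so $\mathbf H_f$ is equivalent to the operator studied in \cite{PPR}. This is the case when $q=2$ or $\nu\in\widehat{\mathcal D}$ \cite{PR}.

We call $(\om,\nu)$ \emph{admissible} with constant $c>0$ if for every $t\ge0$ there are $a<b$ and $s\ge0$ such that
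\begin{equation}\label{adm}
\pi_t^\om(|z|\le a)\ge c,\qquad\pi^\om_t(|z|\ge b)\ge c,\qquad\pi^\nu_s(a\le|z|\le b)\ge c.
\end{equation}
Every pair $(\om,\om)$ is admissible with $c=\frac13$. Every pair of weights in $\mathcal D$ is admissible too, and this covers the pairs in \cite{PPR}. Indeed, put $x=1/(t+2)$, let $K$ work for both weights, and take $s=t$, $a=1-x/K$ and $b=1-x/K^2$. Then \eqref{adm} follows from the standard fact that $\om_t$ is comparable to $\widehat\om(1-x)$ for $\om\in\widehat{\mathcal D}$ \cite{PR}.

Our test functions are the geometric sums
$$
\psi_{n,\z}(z)=\sum_{|j-n|\le\ell_n}\left(\frac{\overline\z z}{\rho_n}\right)^j,\qquad n\ge0,\quad\z\in\T.
$$

\begin{theorem}\label{th:pq}
Let $1<p\le q<\infty$, let $(\om,\nu)$ be admissible with constant $c$, and let $f\in L^q_\nu$. Put $\tau_n=\sup_{\z\in\T}\|\mathbf H_f\psi_{n,\z}\|/\|\psi_{n,\z}\|_{A^p_\om}$. Then
$$
\sup_n\tau_n\le\|\mathbf H_f\|\le C(p,q,c)\sup_n\tau_n,
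$$
and $\mathbf H_f$ is compact if and only if $\tau_n\to0$.
\end{theorem}

We do not treat $q<p$ or non-admissible pairs, and the description by mean oscillation is obtained only in the setting of Theorem~\ref{th:BMO}.

The proofs use no off-diagonal kernel estimates. They rest on the fact that $\mathbf H_f$ commutes with multiplication by analytic functions. In Section~\ref{s:aux} we divide the frequencies into blocks on which the norm is a mean over one circle, in the manner of Lusky \cite{Lus,HL}. In Section~\ref{s:dist} we show that the distance to $A^q_\nu$ can be computed annulus by annulus. Section~\ref{s:hardy} contains a decomposition of $H^p$-functions, based on the $\overline\partial$-solution formula of Jones \cite{Jo}, which handles long blocks. For $p=2$, this step is closely related to the theorem of Jacob and Partington \cite{JP} on the Weiss conjecture. Theorems~\ref{th:pq}, \ref{th:RKT} and~\ref{th:BMO} are proved in Sections~\ref{s:pq}, \ref{s:RKT} and~\ref{s:BMO}, and anti-analytic symbols are considered in Section~\ref{s:anti}.

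We use $\lesssim$, $\gtrsim$ and $\asymp$ for inequalities whose constants depend only on $p$, $q$ and $c$. As usual, $1/p+1/p'=1$, and $M_p(r,g)$ is the $L^p$-mean of $g$ on $|z|=r$.

\section{Auxiliary results}\label{s:aux}

Write $\spec g$ for the set of exponents occurring in a Laurent polynomial $g$. If $\spec g\subset[\alpha,\beta]$ and $1\le p<\infty$, then
\begin{equation}\label{mono}
r^{-\alpha}M_p(r,g)\ \text{is nondecreasing},\qquad r^{-\beta}M_p(r,g)\ \text{is nonincreasing}.
\end{equation}
By the theorem of M.~Riesz, discarding the terms of $g$ outside an interval multiplies $M_p(r,g)$ by at most $C(p)$ when $1<p<\infty$.

An annulus is a set $\{a<|z|\le b\}\cap\D$. Discs centred at the origin are allowed, and partitions into annuli are numbered outwards. By \eqref{mono},
\begin{equation}\label{compare}
\int_E|g|^p\om\,dA\le\frac{\pi_s(E)}{\pi_s(E')}\int_{E'}|g|^p\om\,dA
\end{equation}
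in each of two cases: the annulus $E$ lies on the inner side of the annulus $E'$ and $\spec g\subset[s/p,\infty)$, or $E$ lies on the outer side of $E'$ and $\spec g\subset(-\infty,s/p]$.

For $s\le t$ the density $d\pi_t/d\pi_s$ increases with $|z|$. Hence
\begin{equation}\label{MLR}
\int u\,d\pi_s\le\int u\,d\pi_t,\qquad\pi_s(E')\pi_t(E)\le\pi_s(E)\pi_t(E'),
\end{equation}
whenever $u$ is a nondecreasing function of $|z|$ and $E$ lies on the inner side of $E'$. We also use that $t\mapsto\om_t$ is log-convex and strictly decreasing, and that $\pi_t(|z|\le r)\to0$ as $t\to\infty$ for each $r<1$.

\begin{lemma}\label{le:decay}
Let $R_0,R_1,\ldots$ be a finite or infinite partition of $\D$ into annuli. Suppose that for each $j$, except possibly the first and the last, there is $s_j\ge0$ with $\pi_{s_j}(R_j)\ge c$. Then $\pi_{s_j}(R_i)\le(1+c^2)^{1-|i-j|}$ for all such $j$ and all $i$.
\end{lemma}

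\begin{proof}
Let $j<l<i$ and $T_l=\bigcup_{k>l}R_k$. If $s_j\le s_l$, then \eqref{MLR} gives $c\,\pi_{s_j}(T_l)\le\pi_{s_j}(R_l)$. If $s_j>s_l$, then \eqref{MLR}, applied to $R_j$ and $R_l$, gives $\pi_{s_j}(R_l)\ge c^2$. In both cases $\pi_{s_j}(T_{l-1})\ge(1+c^2)\pi_{s_j}(T_l)$. Since $R_i\subset T_{i-1}$, iteration proves the claim for $i>j$. The case $i<j$ is symmetric.
\end{proof}

Put $\phi_\rho(t)=\om_{pt}\,\rho^{-pt}$. An interval $[\alpha,\beta]\subset[0,\infty)$ is called \emph{flat at} $\rho$ if $\phi_\rho(t)\le64\,\phi_\rho(t')$ for all $t,t'\in[\alpha,\beta]$.

\begin{lemma}\label{le:flat}
Let $[t-h,t+h]$ be flat at $\rho$, and write $x=\log(|z|/\rho)$. Then
\begin{itemize}
\item[(i)] $\int e^{ph|x|}\,d\pi_{pt}\le128$;
\item[(ii)] $\|g\|^p_{A^p_\om}\asymp\phi_\rho(t)M_p^p(\rho,g)$ whenever $\spec g\subset[t-h,t+h]$;
\item[(iii)] there is a radial measure of total mass $\gtrsim1$ that is dominated by both $\pi_{p(t-h)}$ and $\pi_{p(t+h)}$.
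\end{itemize}
\end{lemma}

\begin{proof}
We have $\int e^{\pm phx}\,d\pi_{pt}=\phi_\rho(t\pm h)/\phi_\rho(t)$, which gives (i). Jensen's inequality then shows that $\int e^{-ph|x|}\,d\pi_{pt}\ge1/128$. By \eqref{mono}, the quotient $M_p^p(|z|,g)/M_p^p(\rho,g)$ lies between $e^{ptx-ph|x|}$ and $e^{ptx+ph|x|}$, and (ii) follows. For (iii), take $\frac1{64}e^{-ph|x|}\,d\pi_{pt}$.
\end{proof}

\begin{lemma}\label{le:window}
The following statements hold.
\begin{itemize}
\item[(i)] $[n-\ell_n,n+\ell_n]$ is flat at $\rho_n$, and $\phi_{\rho_n}(t)\ge\frac12\phi_{\rho_n}(n)$ for all $t\ge0$.
\item[(ii)] $N_{n'}\asymp N_n$ if $|n'-n|\le\ell_n/2$.
\item[(iii)] $\ell_n\to\infty$ and $\rho_n\to1$ as $n\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The quotient $\phi_{\rho_n}(t)/\phi_{\rho_n}(n)$ is the $\pi_{pn}$-integral of $(|z|/\rho_n)^{p(t-n)}$. This function is at least $1$ on a set of measure $\frac12$, which gives the lower bound in (i). The function
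$$
\Delta_n(h)=\log\frac{\om_{p(n-h)}\,\om_{p(n+h)}}{\om_{pn}^2}
$$
is convex and even, and vanishes at $0$. Hence $\Delta_n(h)\le\log16$ for $|h|\le\ell_n$. Combined with the lower bound, this gives $\phi_{\rho_n}(n+h)\le32\,\phi_{\rho_n}(n)$, and (i) follows.

If $|n'-n|\le\ell_n/2$, then $\Delta_{n'}(\ell_n/2)\le3\log16$ by (i), so $\ell_{n'}\ge\ell_n/6$ by convexity. If $\ell_{n'}\ge\ell_n$, we may interchange $n$ and $n'$. This proves (ii). Finally, (iii) holds because $\pi_t$ concentrates near $\T$ as $t\to\infty$, so that $\om_{t+h}/\om_t\to1$ for each $h$.
\end{proof}

We now define the blocks. Let $n_0=0$ and $r_{-1}=0$. Given $n_k$, choose $r_k$ with $\pi_{pn_k}(|z|>r_k)=\frac14$, and let $n_{k+1}$ be the least integer $n$ with $\pi_{pn}(|z|>r_k)>\frac34$. Both sequences increase, and $r_k\to1$. The annuli $R_k=\{r_{k-1}<|z|\le r_k\}$ satisfy $\pi_{pn_k}(R_k)\ge\frac12$. Hence, by Lemma~\ref{le:decay},
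\begin{equation}\label{decay}
\pi_{pn_k}(R_i)\le(4/5)^{|i-k|-1}.
\end{equation}
The $k$th \emph{block} is $B_k=[n_k,n_{k+1}-1]$. For a polynomial $g$, let $g_k$ be the part of $g$ with exponents in $B_k$.

\begin{lemma}\label{le:block}
The block $B_k=[\alpha,\beta]$ is flat at $r_k$, and $\ell_n\ge\min\{n-\alpha,\beta-n\}$ for all integers $n\in B_k$. Moreover, $\sum_k\|g_k\|_{A^p_\om}^p\lesssim\|g\|^p_{A^p_\om}$ for every polynomial $g$.
\end{lemma}

\begin{proof}
For $t\in B_k$, each side of the circle $|z|=r_k$ has $\pi_{pt}$-measure at least $\frac14$. As in the previous proof, $\phi_{r_k}(t')\ge\frac14\phi_{r_k}(t)$ for all $t'\ge0$. Thus $\phi_{r_k}$ varies by a factor of at most $4$ on $B_k$, which gives the first two claims.

Apply \eqref{compare} with $s=pn_k$, $E'=R_k$, and then with $s=pn_{k+1}$, $E'=R_{k+1}$. Together with the theorem of Riesz, this gives
$$
\|g_k\|_{A^p_\om}^p\lesssim\int_{R_k\cup R_{k+1}}|g_k|^p\om\,dA\lesssim\int_{R_k\cup R_{k+1}}|g|^p\om\,dA .
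$$
Now sum over $k$.
\end{proof}

\section{Distance to analytic functions}\label{s:dist}

From now on $1<p\le q<\infty$ and $(\om,\nu)$ is admissible. For an annulus $E$ and $F\in L^q_\nu$, set
$$
D_E(F)=\inf_h\left(\int_E|F-h|^q\nu\,dA\right)^{\frac1q}.
$$
Here $h$ ranges over the polynomials if $E$ is a disc, and over the Laurent polynomials otherwise. We write $D=D_\D$, so that $\|\mathbf H_fg\|=D(fg)$ and $D_E\le D$.

Let $b_1,\dots,b_m$ be uniform limits on $E$ of functions allowed in the definition of $D_E$. Since $|\sum b_j(F_j-h_j)|\le\sum|b_j|\cdot\max_j|F_j-h_j|$ and $p\le q$, we have
\begin{equation}\label{module}
D_E\Big(\sum_jb_jF_j\Big)\le\Big(\sup_E\sum_j|b_j|\Big)\Big(\sum_jD(F_j)^p\Big)^{\frac1p}.
\end{equation}

\begin{lemma}\label{le:glue}
Let $Q_0,\dots,Q_{J+1}$ be a partition of $\D$ into annuli, where $Q_0$ is a nondegenerate disc and $Q_{J+1}$ may be empty. Suppose that $\pi^\nu_{s_j}(Q_j)\ge c$ for $1\le j\le J$. Then
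$$
D(F)^q\lesssim\sum_{i=0}^JD_{Q_i\cup Q_{i+1}}(F)^q,\qquad F\in L^q_\nu.
$$
\end{lemma}

\begin{proof}
Let $h_i$ be a competitor for $D_{Q_i\cup Q_{i+1}}(F)$ with error $\varepsilon_i$. For $1\le j\le J$, the Laurent polynomial $u_j=h_j-h_{j-1}$ has norm at most $\varepsilon_{j-1}+\varepsilon_j$ in $L^q_\nu(Q_j)$. Write $u_j=u_j^++u_j^-$, where $u_j^+$ consists of the terms with exponent at least $s_j/q$.

The function $h=h_0+\sum_ju_j^+$ is a polynomial. With $h_{J+1}=h_J$,
$$
F-h=F-h_i+\sum_{j\le i}u_j^--\sum_{j>i}u_j^+,\qquad0\le i\le J+1.
$$
On $Q_i$ we estimate each term of the two sums by \eqref{compare}, applied to $\nu$ and $q$ with $E'=Q_j$. The theorem of Riesz and Lemma~\ref{le:decay} give
$$
\|F-h\|_{L^q_\nu(Q_i)}\lesssim\sum_{j=0}^J(1+c^2)^{-|i-j|/q}\varepsilon_j.
$$
Young's inequality for convolutions completes the proof.
\end{proof}

\begin{lemma}\label{le:two}
There is $A=A(p,c)\ge2$ with the following property. Let $[\alpha,\beta]$, $\alpha<\beta$, be flat at $\rho$, and put $\delta=A/(\beta-\alpha)$. Then
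$$
D(F)\lesssim D_{\rm in}(F)+D_{\rm out}(F),
$$
where $D_{\rm in}$ and $D_{\rm out}$ correspond to the annuli $\{|z|\le\rho e^\delta\}$ and $\{|z|>\rho e^{-\delta}\}$.
\end{lemma}

\begin{proof}
Choose $A$ with $128e^{-pA/2}<c$, and let $t=(\alpha+\beta)/2$. By Lemma~\ref{le:flat}(i), the set where $|\log(|z|/\rho)|\ge\delta$ has $\pi_{pt}$-measure less than $c$. Hence the annulus that \eqref{adm} provides for $\pi_{pt}$ lies in $Q_1=\{\rho e^{-\delta}<|z|\le\rho e^\delta\}$. Apply Lemma~\ref{le:glue} with $J=1$.
\end{proof}

\section{A decomposition in Hardy spaces}\label{s:hardy}

For $a\in\D$ let $\kappa_a(z)=(1-|a|)/(1-\overline az)$. The next result is an atomic decomposition in which the coefficients are analytic functions with a bounded sum of moduli. It is this bound that allows us to use \eqref{module}. The standard facts on Hardy spaces and Carleson measures used in the proof can be found in \cite{Gar}.

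\begin{proposition}\label{pr:hardy}
Every polynomial $G$ can be written as a finite sum $G=\sum_j\lambda_jb_j\kappa_{a_j}$, where $a_j\in\D$, $\lambda_j\ge0$, the $b_j$ are analytic in $\D$, and
$$
\sup_\D\sum_j|b_j|\lesssim1,\qquad\sum_j\lambda_j^p(1-|a_j|)\lesssim\|G\|_{H^p}^p.
$$
\end{proposition}

\begin{proof}
Assume $G\not\equiv0$. For a dyadic arc $I$, let $S(I)=\{z\in\Sigma(I):|z|\ge1-|I|\}$, with $S(\T)=\D$. Let $a_I$ be the point of modulus $1-|I|$ on the ray bisecting $I$. Let $G^*$ be the nontangential maximal function, with aperture so large that $|G(z)|\le\inf_IG^*$ whenever $z\in S(I)$ and $|z|\le1-|I|/2$. Denote by $\lambda_I$ the mean of $G^*$ over $I$. Fix a dyadic length $\eta$ such that $G$ oscillates by at most $\lambda_\T$ on each $S(I)$ with $|I|=\eta$.

We select a finite family $\mathcal F$ of arcs, starting from $\T$. The children of $I\in\mathcal F$ are the maximal dyadic arcs $J\subset I$ with $|J|\ge\eta$ and $\lambda_J>2\lambda_I$. They cover at most half of $I$. The uncovered parts of the arcs in $\mathcal F$ are disjoint, so the maximal theorems give
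$$
\sum_{I\in\mathcal F}\lambda_I^p|I|\lesssim\|G\|_{H^p}^p,\qquad\sum_{I\in\mathcal F,\ I\subset L}|I|\le2|L|
$$
for every dyadic arc $L$. Let $\Omega_I$ be $S(I)$ with the boxes of the children of $I$ removed. The sets $\Omega_I$ partition $\D$, and $|G|\le3\lambda_I$ on $\Omega_I$.

Let $\sigma$ be arc length on $\Gamma=\D\cap\bigcup_{I\in\mathcal F}\partial S(I)$. If $I\not\subset L$, then $\partial S(I)$ meets $\overline{S(L)}$ only in $\partial S(L)$. Hence $\sigma(\overline{S(L)})\lesssim|L|$, and $\sigma$ is a Carleson measure. Following Jones \cite{Jo}, define
$$
\mathcal J(z,\z)=\left(\frac{1-|\z|^2}{1-\overline\z z}\right)^2\exp\int_{|w|\ge|\z|}\left(\frac{1+\overline w\z}{1-\overline w\z}-\frac{1+\overline wz}{1-\overline wz}\right)d\sigma(w).
$$
This function is analytic in $z$, and $\mathcal J(\z,\z)=1$. For $|w|\ge|\z|$, the first fraction in the integrand has real part at most $2(1-|\z|^2)/|1-\overline w\z|^2$. The $\sigma$-integral of this bound is $\lesssim1$ by the Carleson condition. Therefore
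\begin{equation}\label{J}
|\mathcal J(z,\z)|\lesssim\frac{(1-|\z|^2)^2}{|1-\overline\z z|^2}\,e^{-\Psi(|\z|,z)},\qquad\Psi(r,z)=\int_{|w|\ge r}\frac{1-|w|^2}{|1-\overline wz|^2}\,d\sigma(w).
\end{equation}
Comparison with $\int_0^\infty e^{-t}\,dt$ gives
\begin{equation}\label{Jones}
\int\frac{1-|\z|^2}{|1-\overline\z z|^2}\,e^{-\Psi(|\z|,z)}\,d\sigma(\z)\le1.
\end{equation}

For $I\in\mathcal F$ and $z\notin\Gamma$, set
$$
G_I(z)=G(z)\chi_{\Omega_I}(z)-\frac1{2\pi i}\int_{\D\cap\partial\Omega_I}\frac{G(\z)\mathcal J(z,\z)}{\z-z}\,d\z .
$$
The quotient $(\mathcal J(z,\z)-1)/(\z-z)$ is analytic in $z$. Hence Cauchy's formula for $\Omega_I$ shows that $G_I$ extends analytically to $\D$. The contours cancel when we sum over $I$, so $\sum_IG_I=G$.

Near $\T$ the set $\Gamma$ consists of finitely many radial segments, and $\mathcal J$ is bounded by \eqref{J}. Thus $G_I$ has at most logarithmic growth at their endpoints and is continuous up to the rest of $\T$. In particular, $G_I\in H^1$.

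Let $z\in\T$ and $\z\in\D\cap\overline{S(I)}$. Then $|\z-z|=|1-\overline\z z|$ and $(1-|\z|^2)/|1-\overline\z z|\lesssim|\kappa_{a_I}(z)|$. Also, $|\kappa_{a_I}|\gtrsim1$ on $I$. By \eqref{J}, the functions $b_I=G_I/(\lambda_I\kappa_{a_I})\in H^1$ therefore satisfy
$$
|b_I(z)|\lesssim\chi_{\overline{\Omega_I}}(z)+\int_{\D\cap\partial\Omega_I}\frac{1-|\z|^2}{|1-\overline\z z|^2}\,e^{-\Psi(|\z|,z)}\,d\sigma(\z)
$$
almost everywhere on $\T$. Almost every point of $\Gamma$ lies on at most two of the boundaries $\partial\Omega_I$. Hence \eqref{Jones} gives $\sum_I|b_I|\lesssim1$ almost everywhere on $\T$, and the Poisson formula gives the same bound in $\D$.
\end{proof}

\section{Proof of Theorem~\ref{th:pq}}\label{s:pq}

Fix $f\in L^q_\nu$, and write $\|g\|=\|g\|_{A^p_\om}$. Let $\Lambda_n$ be the least constant such that
\begin{equation}\label{Lambda}
D(fg)\le\Lambda_nN_n^{1/p'}\phi_{\rho_n}(n)^{1/p}M_1(\rho_n,g),\qquad\spec g\subset\left[n-\tfrac{\ell_n}4,n+\tfrac{\ell_n}4\right].
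\end{equation}
It is finite, since only a finite-dimensional space is involved. The sufficiency parts of all three theorems will follow from the next result.

\begin{proposition}\label{pr:main}
We have $\|\mathbf H_f\|\lesssim\sup_n\Lambda_n$. If $\Lambda_n\to0$, then $\mathbf H_f$ is compact.
\end{proposition}

We prove the estimate first near one frequency, then on one block, and finally for all polynomials. Let $\Phi_m(w)=\sum_{|j|<m}(1-|j|/m)w^j$ denote the Fej\'er kernel.

\begin{lemma}\label{le:step1}
If $\spec g\subset[n-\ell_n/8,n+\ell_n/8]$, then $D(fg)\lesssim\Lambda_n\|g\|$.
\end{lemma}

\begin{proof}
If $\ell_n<16$, this follows from \eqref{Lambda} and Lemma~\ref{le:flat}(ii). Otherwise let $m=\lfloor\ell_n/16\rfloor$ and $w=z/\rho_n$. Put $\Phi_\z=\Phi_m(\overline\z w)$, where $\z$ runs over the $2m$th roots of unity. Then $\sum_\z\Phi_\z=2m$, and $\sum_\z\Phi_\z^2$ is a constant $c_m\asymp m^2$. Hence
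$$
g=c_m^{-1}\sum_\z\left(w^m\Phi_\z\right)\left(w^{-m}\Phi_\z g\right).
$$

We apply Lemma~\ref{le:two} to $[n-\ell_n,n+\ell_n]$. Since $\Phi_\z\ge0$ when $|w|=1$, the maximum principle gives $\sum_\z|w^m\Phi_\z|\le2m\max\{1,|w|\}^{2m}$. This is $\lesssim m$ on the inner annulus. Each polynomial $w^{-m}\Phi_\z g$ is allowed in \eqref{Lambda}, and Jensen's inequality gives
$$
\sum_\z M_1(\rho_n,\Phi_\z g)^p\le2m\,M_p^p(\rho_n,g).
$$
By \eqref{module} and Lemma~\ref{le:flat}(ii),
$$
D_{\rm in}(fg)\lesssim\Lambda_n\,m^{-1+1/p}N_n^{1/p'}\phi_{\rho_n}(n)^{1/p}M_p(\rho_n,g)\asymp\Lambda_n\|g\|.
$$
For $D_{\rm out}(fg)$, interchange $w^m$ and $w^{-m}$.
\end{proof}

Put $\Lambda_k^*=\max_{n\in B_k}\Lambda_n$.

\begin{lemma}\label{le:step2}
If $\spec g\subset B_k$, then $D(fg)\lesssim\Lambda_k^*\|g\|$.
\end{lemma}

\begin{proof}
Write $B_k=[\alpha,\beta]$ and $L=\beta-\alpha$. If $L=0$, use Lemma~\ref{le:step1}. Otherwise we apply Lemma~\ref{le:two} with $\rho=r_k$ and $\delta=A/L$.

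Put $w=z/(r_ke^{2\delta})$, so that $|w|\le e^{-\delta}$ on the inner annulus. Then $g=z^\alpha G(w)$ with $\deg G\le L$. By \eqref{mono} and Lemma~\ref{le:flat}(ii),
\begin{equation}\label{G}
\om_{p\alpha}^{1/p}\|G\|_{H^p}\lesssim\|g\|.
\end{equation}
Let $m=\lfloor L/2\rfloor+1$, and define
$$
\gamma_a=(1-|a|)\,z^\alpha\sum_{j<m}(\overline aw)^j=z^\alpha\kappa_a(w)\left(1-(\overline aw)^m\right),\qquad a\in\D.
$$
We claim that
\begin{equation}\label{gamma}
D(f\gamma_a)\lesssim\Lambda_k^*\,\om_{p\alpha}^{1/p}(1-|a|)^{1/p}.
\end{equation}

For $0\le j<m$ we have $\ell_{\alpha+j}\ge j$ by Lemma~\ref{le:block}. Hence the terms of $\gamma_a$ with $2^i\le j<2^{i+1}$ split into at most eight groups of consecutive terms, to each of which Lemma~\ref{le:step1} applies. A Dirichlet kernel with $d$ terms has $H^p$-norm $\asymp d^{1/p'}$. By Lemma~\ref{le:flat}(ii), each group therefore has norm $\lesssim(1-|a|)\,\om_{p\alpha}^{1/p}|a|^{2^i}2^{i/p'}$. The term $j=0$ is covered by Lemma~\ref{le:step1} as well. Since
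$$
1+\sum_{i\ge0}2^{i/p'}|a|^{2^i}\lesssim(1-|a|)^{-1/p'},
$$
the claim follows.

Now decompose $G$ by Proposition~\ref{pr:hardy}. On the inner annulus,
$$
g=\sum_j\frac{b_j(w)}{1-(\overline{a_j}w)^m}\,\lambda_j\gamma_{a_j},\qquad|w|^m\le e^{-A/2}\le e^{-1}.
$$
The fractions are uniform limits of polynomials there, and the sum of their moduli is $\lesssim1$. Thus \eqref{module}, \eqref{gamma} and \eqref{G} give
$$
D_{\rm in}(fg)\lesssim\Lambda_k^*\,\om_{p\alpha}^{1/p}\Big(\sum_j\lambda_j^p(1-|a_j|)\Big)^{\frac1p}\lesssim\Lambda_k^*\|g\|.
$$
For $D_{\rm out}(fg)$, repeat the argument with $w=r_ke^{-2\delta}/z$ and $g=z^\beta G(w)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:main}]
By \eqref{decay}, there is $K=K(c)$ such that $\bigcup_{|i-k|>K}R_i$ has $\pi_{pn_k}$-measure less than $c$ for all $k$. By \eqref{adm}, any union of $2K+1$ consecutive annuli $R_i$ then has $\pi_s^\nu$-measure at least $c$ for some $s$. Apply Lemma~\ref{le:glue} to consecutive unions of this kind and let $J\to\infty$. The last term tends to zero, being at most the integral of $|F|^q\nu$ over a shrinking boundary strip. With $M=4K+1$ and $E_i=R_i\cup\dots\cup R_{i+M}$, we obtain
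\begin{equation}\label{local}
D(F)^q\lesssim\sum_{i\ge0}D_{E_i}(F)^q.
\end{equation}

We claim that, for some $\theta=\theta(p)<1$ and every polynomial $g$,
\begin{equation}\label{matrix}
D_{E_i}(fg_k)\lesssim\theta^{|i-k|}\Big(\sup_{j\ge\min\{i,k\}}\Lambda_j^*\Big)\|g_k\|.
\end{equation}
For $i-1\le k\le i+M$ this is Lemma~\ref{le:step2}.

Suppose that $k\ge l:=i+M+1$, and put $m=n_k-n_l$. The spectrum of $z^{-m}g_k$ lies in the blocks $B_l,\dots,B_k$. By \eqref{module}, Lemma~\ref{le:step2} and the theorem of Riesz,
$$
D_{E_i}(fg_k)\le r_{l-1}^mD(fz^{-m}g_k)\lesssim(k-i)\Big(\sup_{j\ge i}\Lambda_j^*\Big)r_{l-1}^m\|z^{-m}g_k\|.
$$
The function $r^{-pn_k}M_p^p(r,g_k)$ is nondecreasing, so \eqref{MLR} gives
$$
\|z^{-m}g_k\|^p\le\frac{\om_{pn_l}}{\om_{pn_k}}\|g_k\|^p.
$$
Comparing the densities of $\pi_{pn_k}$ and $\pi_{pn_l}$ on $R_l$ and using \eqref{decay}, we get
$$
r_{l-1}^{pm}\frac{\om_{pn_l}}{\om_{pn_k}}\le\frac{\pi_{pn_k}(R_l)}{\pi_{pn_l}(R_l)}\lesssim(4/5)^{k-l}.
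$$
This proves \eqref{matrix} in this case.

Suppose next that $k\le i-2$, and put $m=n_{i-1}-n_{k+1}$. Then $D_{E_i}(fg_k)\le r_{i-1}^{-m}D(fz^mg_k)$, and the spectrum of $z^mg_k$ lies in $B_k,\dots,B_{i-2}$. The function $r^{-pn_{k+1}}M_p^p(r,g_k)$ is nonincreasing, so in the same way
$$
r_{i-1}^{-pm}\frac{\|z^mg_k\|^p}{\|g_k\|^p}\le r_{i-1}^{-pm}\frac{\om_{pn_{i-1}}}{\om_{pn_{k+1}}}\le\frac{\pi_{pn_{k+1}}(R_{i-1})}{\pi_{pn_{i-1}}(R_{i-1})}\lesssim(4/5)^{i-k}.
$$
Thus \eqref{matrix} holds in all cases.

By \eqref{local}, \eqref{matrix}, Young's inequality and Lemma~\ref{le:block},
$$
D(fg)\lesssim\sup_n\Lambda_n\Big(\sum_k\|g_k\|^q\Big)^{\frac1q}\lesssim\sup_n\Lambda_n\,\|g\|.
$$
If $\spec g\subset[n_{2J},\infty)$, we separate the indices $i<J$ from the others. The same argument then gives
$$
D(fg)\lesssim\Big(\sup_{j\ge J}\Lambda_j^*+\theta^{J/2}\sup_j\Lambda_j^*\Big)\|g\|.
$$
The Taylor partial sum operators are uniformly bounded on $A^p_\om$. Hence, if $\Lambda_n\to0$, then $\mathbf H_f$ is a norm limit of operators of finite rank.
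\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pq}]
Every $g$ allowed in \eqref{Lambda} satisfies
$$
g=\int_\T g(\rho_n\z)\,\psi_{n,\z}\,\frac{|d\z|}{2\pi}.
$$
By Lemma~\ref{le:flat}(ii), $\|\psi_{n,\z}\|\asymp N_n^{1/p'}\phi_{\rho_n}(n)^{1/p}$. Therefore $\Lambda_n\lesssim\tau_n$, and Proposition~\ref{pr:main} gives both sufficiency statements.

The inequality $\tau_n\le\|\mathbf H_f\|$ is trivial. By flatness, the $j$th Taylor coefficient of $\psi_{n,\z}/\|\psi_{n,\z}\|$ is $\lesssim N_n^{-1/p'}/\|z^j\|$ in modulus. Since $N_n\to\infty$, these unit vectors tend weakly to zero for any choice of $\z=\z_n$. Hence compactness implies $\tau_n\to0$.
\end{proof}

\section{Proof of Theorem~\ref{th:RKT}}\label{s:RKT}

In the rest of the paper $p=q=2$ and $\nu=\om$. Thus $D(fg)=\|H_fg\|$, and all implied constants are absolute.

The necessity of the conditions is clear, because $k_a\to0$ weakly as $|a|\to1$. By Proposition~\ref{pr:main}, it suffices to find $a_n\in[0,1)$ with $a_n\to1$ such that
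\begin{equation}\label{goal}
\Lambda_n\lesssim\sup_{|b|=a_n}\|H_fk_b\|.
\end{equation}
For $n=0$ take $a_0=0$. Let $n\ge1$, and write $\ell=\ell_n$ and $\rho=\rho_n$. We choose $a=a_n$ so that
\begin{equation}\label{choice}
\phi_a(n\pm\ell)\asymp\phi_a(n),\qquad K_a(a)=\sum_{j\ge0}\frac1{\phi_a(j)}\lesssim\frac{N_n}{\phi_a(n)}.
\end{equation}

If $\ell=n$, take $a=\rho e^{-1/n}$. Then $\phi_a(t)=e^{2t/n}\phi_\rho(t)$, and \eqref{choice} follows from Lemma~\ref{le:window}(i).

If $\ell<n$, then equality holds in \eqref{ell}. Define $a<1$ by $a^{4\ell}=\om_{2(n+\ell)}/\om_{2(n-\ell)}$, so that $\phi_a(n\pm\ell)=4\phi_a(n)$. By log-convexity, $\phi_a(t)\ge\frac14\phi_a(n)$ for $|t-n|\le\ell$, and $\phi_a(t)\ge4^{|t-n|/\ell}\phi_a(n)$ for all other $t\ge0$. Again \eqref{choice} follows.

In both cases, \eqref{choice} and the flatness at $\rho$ give $(a/\rho)^\ell\asymp1$. In particular, $a_n\to1$ by Lemma~\ref{le:window}(iii).

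Now let $\spec g\subset[n-\ell,n+\ell]$. Comparison of Taylor coefficients shows that
$$
g=\int_\T\widetilde g(\z)K_{a\z}\,\frac{|d\z|}{2\pi},\qquad\widetilde g(\z)=\int_\D g\left(\frac{|u|^2\z}a\right)\om(u)\,dA(u).
$$
By \eqref{mono} and \eqref{choice},
$$
\|\widetilde g\|_{L^1(\T)}\le\left(\phi_a(n-\ell)+\phi_a(n+\ell)\right)M_1(a,g)\lesssim\phi_a(n)M_1(a,g).
$$
Consequently,
$$
\|H_fg\|\lesssim N_n^{1/2}\phi_a(n)^{1/2}M_1(a,g)\sup_{|b|=a}\|H_fk_b\|.
$$
Since $(a/\rho)^\ell\asymp1$, \eqref{mono} gives $\phi_a(n)^{1/2}M_1(a,g)\asymp\phi_\rho(n)^{1/2}M_1(\rho,g)$. This proves \eqref{goal}.\qed

\section{Proof of Theorem~\ref{th:BMO}}\label{s:BMO}

Since $\pi_{2n}$ is rotation invariant, $\pi_{2n}(\Sigma(I))=|I|$. Joining two arcs by a chain of half-overlapping arcs gives two elementary facts. First, $\MO_n(f)$ changes only by a bounded factor if $1/N_n$ is replaced by a comparable length. Second, the $\pi_{2n}$-means of $f$ over the sectors of two such arcs, at distance at most $j/N_n$ from each other, differ by $\lesssim(1+j)\MO_n(f)$.

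\begin{proposition}\label{pr:suff}
We have $\Lambda_n\lesssim\max_{|n'-n|\le\ell_n/2}\MO_{n'}(f)$.
\end{proposition}

\begin{proof}
Denote the right-hand side by $\Omega$. Write $N=N_n$, $\rho=\rho_n$, $m=\lfloor\ell_n/4\rfloor$ and $n_\pm=n\pm2m$. Let $V=2\Phi_{2m}-\Phi_m$ be the de la Vall\'ee Poussin kernel, with $V=1$ if $m=0$. Put
$$
V_\z(z)=(\overline\z z/\rho)^n\,V(\overline\z z/\rho).
$$
Every $g$ allowed in \eqref{Lambda} equals $\int_\T g(\rho\z)V_\z\,|d\z|/2\pi$. Since $\|H_fV_\z\|\le\|(f-\lambda)V_\z\|_{L^2_\om}$ for every constant $\lambda$, it is enough to find $\lambda=\lambda(\z)$ with
\begin{equation}\label{V}
\|(f-\lambda)V_\z\|^2_{L^2_\om}\lesssim N\phi_\rho(n)\,\Omega^2 .
\end{equation}

The closed formula for the Fej\'er kernel gives
$$
|V(e^{x+iy})|\lesssim Ne^{2m|x|}(1+N|y|)^{-2},\qquad|y|\le\pi.
$$
Hence, with $y=\arg(\overline\z z)$, flatness yields
$$
|V_\z|^2\om\,dA\lesssim\frac{N^2\phi_\rho(n)}{(1+N|y|)^4}\left(d\pi_{2n_-}+d\pi_{2n_+}\right).
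$$

By Lemma~\ref{le:window}(ii), the mean oscillations of $f$ with respect to $\pi_{2n_\pm}$, over sectors of arcs of length $1/N$, are $\lesssim\Omega$. Let $I$ be the arc of this length centred at $\z$, and let $\lambda_\pm$ be the two means of $f$ over $\Sigma(I)$. Integrating over $\Sigma(I)$ against the measure from Lemma~\ref{le:flat}(iii) shows that $|\lambda_+-\lambda_-|\lesssim\Omega$.

Take $\lambda=\lambda_+$. If $I_j$ is an arc of length $1/N$ at distance about $|j|/N$ from $\z$, then
$$
\int_{\Sigma(I_j)}|f-\lambda|^2\,d\pi_{2n_\pm}\lesssim\frac{(1+|j|)^2\Omega^2}N .
$$
Summing over a cover of $\T$ by such arcs gives \eqref{V}.
\end{proof}

For the converse, the zeros and the oscillation of $K_a$ are an obstacle. We therefore build from $P=P_\om$ an operator that almost commutes with $f$ and whose kernel has almost constant argument on a sector.

Let $f$ be real valued with $H_f$ bounded, and put $U(z)=z/|z|$. Let $\mathcal E$ be the space of finite sums $u=\sum_ju_j(|z|)U^j$ with bounded $u_j$. For $\eta>0$, let $\mathcal E_\eta$ consist of those $u\in\mathcal E$ with $\|u\|_{L^2_\om}\le1$ and $\|u_j\|_{L^2_\om}\le\eta$ for all $j$. For a contraction $B$ on $L^2_\om$ that preserves $\mathcal E_\eta$, set
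$$
[B]_\eta=\sup_{u\in\mathcal E_\eta}\|fBu-B(fu)\|_{L^2_\om}.
$$
Then $[B_1B_2]_\eta\le[B_1]_\eta+[B_2]_\eta$. Also $[B]_\eta=0$ if $B$ is multiplication by a power of $U$ or by the characteristic function of an annulus.

Pairing with elements of $\mathcal E$ shows that $fP-Pf=H_fP-(H_fP)^*$ on $\mathcal E$. Hence $[P]_\eta\le2\|H_f\|$. If $H_f$ is compact, then $[P]_\eta\to0$ as $\eta\to0$, because any sequence $u_k\in\mathcal E_{\eta_k}$ with $\eta_k\to0$ is weakly null.

Let $e_j=z^j/\sqrt{\om_{2j}}$. For a sequence $x=(x_j)_{j\ge0}$ in $[0,1]$, put $T_xu=\sum_jx_j\langle u,e_j\rangle e_j$. We agree that $x_j=0$ for $j<0$.

\begin{lemma}\label{le:bump}
For each $n$ there is a sequence $x$ in $[0,1]$ such that
\begin{itemize}
\item[(i)] $x_j=1$ for $|j-n|\le\ell_n/100$;
\item[(ii)] $x_j=0$ for $|j-n|\ge2N_n$;
\item[(iii)] $[T_x]_\eta\lesssim[P]_\eta$ for all $\eta>0$.
\end{itemize}
\end{lemma}

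\begin{proof}
Call $x$ \emph{tame} if (iii) holds. We shall use a fixed number of the following operations, so the constants remain absolute.

Products of tame sequences are tame, and $1-x$ is tame if $x$ is. The sequence $\mu_j=\pi_{2j}(|z|>\rho_n)$ is tame, since $T_\mu=P\chi_{\{|z|>\rho_n\}}P$. It is nondecreasing, and $\mu_n=\frac12$.

Next, put
$$
\gamma(i,j)=\langle|e_i|,|e_j|\rangle^2=\frac{\om_{i+j}^2}{\om_{2i}\,\om_{2j}}.
$$
If $x$ is tame and $d\in\mathbb Z$, then $(x_{j-d}\,\gamma(j,j-d))_{j\ge0}$ is tame, because it corresponds to $PU^dT_xU^{-d}P$.

Finally, fix $\varphi\in C_c^\infty(\mathbb R)$ with $0\le\varphi\le1$, $\varphi=0$ on $[0,\frac18]$ and $\varphi=1$ on $[\frac14,1]$. For $u\in\mathcal E$, the curve $e^{isT_x}u$ stays in a finite-dimensional subspace of $\mathcal E$. Differentiating $e^{i(t-s)T_x}fe^{isT_x}u$ in $s$ gives $[e^{itT_x}]_\eta\le|t|[T_x]_\eta$. By Fourier inversion, $\varphi(x)$ is tame if $x$ is.

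We need two inequalities, valid for $0\le i\le j$:
\begin{equation}\label{mu}
\mu_i(1-\mu_j)\le\tfrac14\gamma(i,j),\qquad\mu_j-\mu_i\le\sqrt{1-\gamma(i,j)}.
\end{equation}
For the first, note that
$$
e_j(r)^2e_i(r')^2\le e_i(r)e_j(r)\,e_i(r')e_j(r'),\qquad r\le\rho_n<r'.
$$
Integration bounds the left-hand side of the first inequality by a product of two numbers whose sum is $\sqrt{\gamma(i,j)}$. The second follows by applying the Cauchy--Schwarz inequality to $\frac12\int\big||e_j|^2-|e_i|^2\big|\om\,dA$.

Define the tame sequences $y^-=\varphi(\mu)$ and $y^+=\varphi(1-\mu)$. For integers $0\le h\le\ell_n/100$, convexity gives $\gamma(n-h,n+h)\ge16^{-1/100}$. By \eqref{mu}, $\mu_{n\pm h}\in[\frac14,\frac34]$. Thus $y^-_j=y^+_j=1$ for $|j-n|\le\ell_n/100$.

Let $L=\lfloor\ell_n\rfloor+1$. If $L\le n$, then $\gamma(n-L,n+L)<\frac1{16}$ by \eqref{ell}. By \eqref{mu}, we then have $\mu_{n-L}<\frac18$ or $\mu_{n+L}>\frac78$. Hence one of the following two cases occurs.

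\smallskip\noindent\textbf{Case 1:} $y^-_j=0$ for all $j\le n-L$. This includes the case $L>n$. Put
$$
v_j=y^-_{j-2L}\,\gamma(j,j-2L),\qquad x=y^-y^+(1-\varphi(v)).
$$
Then $v_j=0$ for $j\le n+L$, so (i) holds. Let $j\ge n+2L$, so that $v_j=\gamma(j,j-2L)$. If $v_j\ge\frac14$, then $\varphi(v_j)=1$. Otherwise \eqref{mu} and $\mu_{j-2L}\ge\frac12$ give $1-\mu_j<\frac18$, and so $y_j^+=0$. In either event $x_j=0$, and (ii) follows.

\smallskip\noindent\textbf{Case 2:} $y_j^+=0$ for all $j\ge n+L$. Define $x$ by the same formula, with $v_j=y^+_{j+2L}\,\gamma(j,j+2L)$. Then $v_j=0$ for $j\ge n-L$. For $0\le j\le n-2L$, either $v_j\ge\frac14$, or \eqref{mu} gives $\mu_j<\frac18$ and $y_j^-=0$. Again (i) and (ii) hold.
\end{proof}

\begin{proposition}\label{pr:nec}
If $f$ is real and $H_f$ is bounded, then $\MO_n(f)\lesssim[P]_\eta$, where $\eta=(4\pi N_n)^{-1/2}$.
\end{proposition}

\begin{proof}
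Let $x$ be as in Lemma~\ref{le:bump}. The kernel of $T_x$ is $\mathcal K(z,w)=\sum_jx_j(z\overline w)^j/\om_{2j}$. Let $I$ be an arc with $|I|=\eta^2$, and let $z,w\in\Sigma(I)$. Then $|j-n|\,|\arg(z\overline w)|\le1$ whenever $x_j\ne0$. Therefore
\begin{equation}\label{kernel}
\operatorname{Re}\left(U(z)^{-n}\mathcal K(z,w)U(w)^n\right)\ge\frac12\sum_{|j-n|\le\ell_n/100}\frac{|zw|^j}{\om_{2j}}\gtrsim N_n|e_n(z)e_n(w)|.
\end{equation}
In the last step we paired $j=n+h$ with $j=n-h$, and used the arithmetic-geometric mean inequality and \eqref{ell}.

We finish with the median method, as in \cite{LOR}. Let $\lambda$ be a median of $f$ on $\Sigma(I)$ with respect to $\pi_{2n}$. Put $E=\Sigma(I)\cap\{f\le\lambda\}$ and $u=e_n\chi_E$. Then $\pi_{2n}(E)\ge|I|/2$ and $\|u\|_{L^2_\om}\le\eta$.

Since $u$ is supported in $\Sigma(I)$, each of its angular Fourier components has norm at most $|I|^{1/2}\|u\|_{L^2_\om}\le\eta^2$. So the angular Fej\'er means of $u/\eta$ belong to $\mathcal E_\eta$. They converge boundedly almost everywhere, and $T_x$ has finite rank. Hence
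$$
\|fT_xu-T_x(fu)\|_{L^2_\om}\lesssim\eta\,[P]_\eta .
$$
On the other hand, if $z\in\Sigma(I)$ and $f(z)\ge\lambda$, then \eqref{kernel} gives
$$
\left|\int_E(f(z)-f(w))\mathcal K(z,w)e_n(w)\om(w)\,dA(w)\right|\gtrsim(f(z)-\lambda)|e_n(z)|.
$$
The left-hand side is $|fT_xu-T_x(fu)|(z)$. Thus
$$
\int_{\Sigma(I)}(f-\lambda)_+^2\,d\pi_{2n}\lesssim|I|\,[P]_\eta^2.
$$
The same holds for $(\lambda-f)_+$. Since $|I|\asymp1/N_n$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BMO}]
We have $\MO_n(f)=\MO_n(\overline f)$, and the indices $n'$ in Proposition~\ref{pr:suff} satisfy $n'\ge n/2$. The upper estimate and the sufficiency of $\MO_n(f)\to0$ therefore follow from Propositions~\ref{pr:main} and~\ref{pr:suff}. For the lower estimate and the necessity, apply Proposition~\ref{pr:nec} to the real and imaginary parts of $f$, and recall that $N_n\to\infty$.
\end{proof}

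\section{Anti-analytic symbols}\label{s:anti}

If $f\in A^2_\om$, then $H_f=0$ and $P_\om(\overline fk_a)=\overline{f(a)}k_a$. Theorems~\ref{th:RKT} and~\ref{th:BMO} therefore give the following version of Axler's theorem for every radial weight.

\begin{corollary}
Let $\om$ be a radial weight and $f\in A^2_\om$. Then
$$
\|H_{\overline f}\|\asymp\sup_{a\in\D}\|(f-f(a))k_a\|_{A^2_\om}\asymp\sup_n\MO_n(f),
$$
with absolute constants. Moreover, the following statements are equivalent:
\begin{itemize}
\item[(i)] $H_{\overline f}$ is compact;
\item[(ii)] $\|(f-f(a))k_a\|_{A^2_\om}\to0$ as $|a|\to1$;
\item[(iii)] $\MO_n(f)\to0$ as $n\to\infty$.
\end{itemize}
\end{corollary}

\end{document}
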